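\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Cut{\overline{\Sigma}}
\def\high{\mathrm{M}}

\begin{document}

\title[Web solutions via radial barriers]{Web solutions for the infinity Laplacian\\ via radial barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Crasta and Fragal\`a: the problem $-\Delta_\infty u=1$ in $\Omega$, $u=0$ on $\partial\Omega$, has a viscosity solution which is a function of the distance from $\partial\Omega$ if and only if the cut locus and the high ridge of $\Omega$ coincide. The set $\Omega\subset\R^n$ is only assumed to be open and bounded. The proof, uniqueness included, uses the definition of viscosity solution, explicit radial functions and elementary calculus. The same argument shows that, for $C^1$ domains, this geometric condition is also necessary for the solvability of the Serrin-type overdetermined problem.
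\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Buttazzo and Kawohl \cite{BK} asked what becomes of Serrin's symmetry theorem \cite{Se} for the operator $\Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle$. The question is to describe the bounded open sets $\Omega\subset\R^n$, with inner unit normal $\nu$, on which one can solve
\begin{equation}\label{overdet}
\begin{cases}
-\Delta_\infty u=1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
\frac{\partial u}{\partial\nu}=c&\text{on }\partial\Omega
\end{cases}
\end{equation}
for some constant $c$. They studied it within the class of \emph{web functions}, that is, functions of the distance $d$ from $\partial\Omega$. In this class one may drop the last condition, and with it all boundary regularity, and ask when there is a web solution to
\begin{equation}\label{dirich}
\begin{cases}
-\Delta_\infty u=1&\text{in }\Omega,\\
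u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}

The answer involves two sets. The \emph{cut locus} $\Cut(\Omega)$ is the closure of the set $\Sigma(\Omega)$ of points of $\Omega$ at which $d$ is not differentiable. The \emph{high ridge} $\high(\Omega)$ is the set of points of $\overline\Omega$ at which $d$ takes its maximum value $\rho$. Put
\[
\phi_\Omega:=c_0\big[\rho^{4/3}-(\rho-d)^{4/3}\big],\qquad c_0:=3^{4/3}/4 .
\]
Crasta and Fragal\`a \cite{CFc} established the following two statements, which had been given in \cite{BK} for $\partial\Omega$ of class $C^2$ and $u\in C^1(\overline\Omega)$.

\begin{itemize}
\item If $\Cut(\Omega)=\high(\Omega)$, then $\phi_\Omega$ is the unique viscosity solution to \eqref{dirich}. It also solves \eqref{overdet} when $\partial\Omega$ is of class $C^1$ (Theorem \ref{t:a} below).
\smallskip
\item If \eqref{dirich} has a web viscosity solution $u$, then $u=\phi_\Omega$ and $\Cut(\Omega)=\high(\Omega)$ (Theorem \ref{t:b} below).
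\end{itemize}

The proof in \cite{CFc} has three main ingredients. The first is the comparison and uniqueness theory of Lu and Wang \cite{LW}. The second is a transfer of the equation from $\Omega$ to a punctured ball, where the profile of $u$ is computed. The third is an estimate of $d$ near its singular points, based on the structure of its superdifferential, which yields test functions that rule out kinks of $u$.

Later work offers two shortcuts. In \cite{CFf} it is observed that $\phi_\Omega$ is always a supersolution. The comparison principle then gives $u=\phi_\Omega$ along the shortest segments from $\high(\Omega)$ to $\partial\Omega$, and this can replace the second ingredient. As shown in the Appendix of \cite{CFc}, the third is unnecessary once $u$ is known to be differentiable; this is true by a theorem of Lindgren \cite{Li}, which however lies much deeper than the estimate it would replace.

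The proof given here uses none of the three ingredients and no regularity theory. For necessity, we look at the slope of $u$ at regular points of $d$, and do not analyse the singular ones. A radial barrier shows that a solution with slope $(3r)^{1/3}$ at a point $z$ must rise by at least $c_0r^{4/3}$ within distance $r$ of $z$. For $u=\phi_\Omega$ and $r=\rho-d(z)$, such a rise takes $u$ to its maximum. So the high ridge is within distance $\rho-d(z)$ of $z$, and this property is a reformulation of $\Cut(\Omega)=\high(\Omega)$. The same barrier gives $u\le\phi_\Omega$ for every solution, and one further radial function gives the matching lower bound.

The point $z$ may also be taken on $\partial\Omega$. In a few more lines we obtain that, on a $C^1$ domain, the solvability of \eqref{overdet} already forces $\Cut(\Omega)=\high(\Omega)$ (Theorem \ref{t:serrin}). This was posed as an open problem in \cite{CFc}. An approach to \eqref{overdet} by $P$-functions was proposed in \cite{FGK}; convex domains were treated in \cite{CFd,CFf}, and the non-convex case is listed as open in \cite{CFf}.

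Several of the ideas below have earlier sources. Comparison with radial solutions is due to Lu and Wang \cite{LW}. Its model is the comparison with cones of Crandall, Evans and Gariepy \cite{CEG}, who used it to bound slopes; we prove the one case we need. Trapping $u$ between $\phi_\Omega$ and the solution in a largest inscribed ball is the idea of \cite{CFf} recalled above (see \cite{Yu} for an analogue for ground states). The latter function is also used in \cite{CFc,CFf} to check the subsolution property. The penalization in Lemma \ref{l:rays} is that of Ekeland's principle \cite{Ek}. What appears to be new is the use of the slope bound to locate the high ridge, in Theorem \ref{t:bar}\,(ii).

\bigskip
\textsc{Outline of the paper.}
Section \ref{seca} concerns sufficiency. Section \ref{secbar}, which is independent of it, contains the barrier estimate; this gives uniqueness and, in Section \ref{secb}, necessity. The Appendix treats problem \eqref{overdet}.

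\bigskip
\textsc{Notation.}
The set $\Omega\subset\R^n$ is non-empty, open and bounded; it need not be connected. We write $\Sigma$, $\high$, $\phi$ for $\Sigma(\Omega)$, $\high(\Omega)$, $\phi_\Omega$, and $d_\high$ for the distance from the compact set $\high$.

A \emph{projection} of $x\in\overline\Omega$ is a point $y\in\partial\Omega$ with $|x-y|=d(x)$. For such a point, $[y,x]\subset\overline\Omega$ and $d=|\cdot-\,y|$ on $[y,x]$. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{cones}
\rho-|x-p|\le d(x)\le|x-y|\qquad\forall\,x\in\overline\Omega,\ y\in\partial\Omega,\ p\in\high .
\end{equation}
In particular $|p-y|\ge\rho$. When $|p-y|=\rho$ we call $[y,p]$ a \emph{maximal ray}; both inequalities in \eqref{cones} are then equalities for $x\in[y,p]$. Every $p\in\high$ is the endpoint of a maximal ray. If $\partial\Omega$ is of class $C^1$ and $y$ is a projection of $x\in\Omega$, the ball $B_{d(x)}(x)\subset\Omega$ is tangent to $\partial\Omega$ at $y$, so that
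\begin{equation}\label{normal}
x=y+d(x)\,\nu(y).
\end{equation}

A \emph{viscosity solution} to \eqref{dirich} is a function $u\in C(\overline\Omega)$, vanishing on $\partial\Omega$, such that for every $x_0\in\Omega$ and every $\varphi$ of class $C^2$ near $x_0$,
\begin{align}
-\Delta_\infty\varphi(x_0)\le1&\quad\text{if $u-\varphi$ has a local maximum at $x_0$},\label{sub}\\
-\Delta_\infty\varphi(x_0)\ge1&\quad\text{if $u-\varphi$ has a local minimum at $x_0$}.\label{super}
\end{align}
Classical solutions of the equation satisfy \eqref{sub} and \eqref{super}, by the first and second derivative tests. We set $\partial_eu(z):=\lim_{t\to0^+}(u(z+te)-u(z))/t$ whenever this makes sense. A viscosity solution to \eqref{overdet} is a viscosity solution to \eqref{dirich} with $\partial_{\nu(y)}u(y)=c$ for all $y\in\partial\Omega$.

For $r>0$ we consider the strictly increasing function
\[
g_r(t):=c_0\big[r^{4/3}-(r-t)^{4/3}\big],\qquad g_r'(t)^3=3(r-t),\qquad t\in[0,r],
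\]
and we write $g:=g_\rho$, so that $\phi=g\circ d$. For a $C^2$ profile $f$ one has
\begin{equation}\label{radial}
\Delta_\infty\big[f(|x-z|)\big]=\tfrac13\big((f')^3\big)'(|x-z|)\qquad(x\ne z).
\end{equation}
Hence $g_r(|x-z|)$ and $g_r(r-|x-z|)$ are classical solutions to $-\Delta_\infty u=1$ in $B_r(z)\setminus\{z\}$.

\section{Sufficiency of the condition $\Cut(\Omega)=\high(\Omega)$}\label{seca}

\begin{theorem}[Crasta--Fragal\`a \cite{CFc}]\label{t:a}
If $\Cut(\Omega)=\high(\Omega)$, then problem \eqref{dirich} has exactly one viscosity solution, namely $\phi_\Omega$. If in addition $\partial\Omega$ is of class $C^1$, the same is true of problem \eqref{overdet} with $c=(3\rho)^{1/3}$.
\end{theorem}

We first put the hypothesis in metric form.

\begin{lemma}\label{l:rays}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Cut=\high$;
\item[(b)] $d+d_\high\le\rho$ in $\Omega$;
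\item[(c)] every point of $\Omega$ lies on a maximal ray.
\end{itemize}
\end{lemma}

\begin{proof}
Since $d$ decreases at unit rate towards a projection, $|\nabla d|\ge1$ on $\Omega\setminus\Sigma$. In particular, the maximum points of $d$ are singular: $\high\subset\Sigma$.

(a)$\Rightarrow$(b). Given $x\in\Omega$ and $\lambda\in(0,1)$, let $z$ maximize $d-\lambda|\cdot-\,x|$ over $\overline\Omega$. Then $d(z)\ge d(x)>0$, and $d(\xi)-d(z)\le\lambda|\xi-z|$ for all $\xi\in\Omega$. If $d$ were differentiable at $z$, we would get $|\nabla d(z)|\le\lambda<1$. Hence $z\in\Sigma\subset\high$, and
\[
d(x)\le d(z)-\lambda|z-x|\le\rho-\lambda\,d_\high(x).
\]
Now let $\lambda\to1$.

(b)$\Rightarrow$(c). If $y\in\partial\Omega$ and $p\in\high$ are nearest to $x$, then $\rho\le|p-y|\le|p-x|+|x-y|\le\rho$. So $[y,p]$ is a maximal ray containing $x$.

(c)$\Rightarrow$(a). A point $x\in\Omega\setminus\high$ lies on a maximal ray and is not one of its endpoints. By \eqref{cones}, $d$ lies between two functions which are smooth near $x$ and agree at $x$, so it is differentiable at $x$. Thus $\Sigma=\high$, and this set is closed.
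\end{proof}

\begin{proof}[Proof of Theorem \ref{t:a}]
The function $\phi$ is continuous and vanishes on $\partial\Omega$. Fix $x_0\in\Omega$ and, by Lemma \ref{l:rays}, a maximal ray $[y,p]$ through $x_0$.

\smallskip
\emph{Case $x_0\ne p$.} By \eqref{cones}, near $x_0$ we have
\[
v(x):=g(\rho-|x-p|)\ \le\ \phi(x)\ \le\ g(|x-y|)=:V(x),
\]
with equality at $x_0$. If $\phi-\varphi$ has a local maximum at $x_0$, so does $v-\varphi$; if it has a local minimum, so does $V-\varphi$. As $v$ and $V$ are classical solutions near $x_0$, \eqref{sub} and \eqref{super} follow.

\smallskip
\emph{Case $x_0=p$.} By \eqref{cones} we have $-c_0|x-p|^{4/3}\le\phi(x)-\phi(p)\le0$, with equality on the left for $x\in[y,p]$. Thus $\nabla\phi(p)=0$, and $\nabla\varphi(p)=0$ whenever $\phi-\varphi$ has a local extremum at $p$. This gives \eqref{sub}. It also gives $\varphi(x)-\varphi(p)=O(|x-p|^2)$, so that, moving along $[y,p]$, we see that the extremum cannot be a minimum. Hence \eqref{super} holds vacuously.

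\smallskip
So $\phi$ solves \eqref{dirich}. By Theorem \ref{t:bar}\,(i) below, any solution agrees with $\phi$ on all maximal rays. These cover $\Omega$, which proves uniqueness.

Finally, let $\partial\Omega$ be of class $C^1$. In both cases above, \eqref{normal} gives $\nabla\phi(x_0)=g'(d(x_0))\,\nu(y)$, where $|x_0-y|=d(x_0)$. As $x_0$ tends to a point $y_0\in\partial\Omega$, this vector tends to $(3\rho)^{1/3}\nu(y_0)$. By the mean value theorem, $\partial_{\nu(y_0)}\phi(y_0)=(3\rho)^{1/3}$.
\end{proof}

\section{An estimate by radial barriers}\label{secbar}

In this section nothing is assumed about the shape of $\Omega$, and $u$ is any viscosity solution to \eqref{dirich}. By \eqref{super} with $\varphi$ constant, $u$ has no local minimum in $\Omega$. Hence $u\ge0$.

\begin{theorem}\label{t:bar}
Let $u$ be a viscosity solution to \eqref{dirich}.
\begin{itemize}
\item[(i)] One has $u\le\phi$ in $\overline\Omega$, with equality on every maximal ray.
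\item[(ii)] Let $z\in\overline\Omega\setminus\high$. If $u(z)=\phi(z)$ and $\partial_eu(z)=g'(d(z))$ for some unit vector $e$, then $d(z)+d_\high(z)\le\rho$.
\end{itemize}
\end{theorem}

Both parts rely on the following lemma.

\begin{lemma}\label{l:bar}
Let $z\in\overline\Omega$, $r>0$ and $K:=\overline\Omega\cap\overline B_r(z)$. If $u\le u(z)+c_0r^{4/3}$ on $K$, then
\[
u(x)\le u(z)+g_r(|x-z|)\qquad\forall\,x\in K .
\]
\end{lemma}

\begin{proof}
For $\lambda>1$ set $\varphi(x):=u(z)+\lambda\,g_r(|x-z|)$, and let $x_0$ maximize $u-\varphi$ over $K$. In the open set $(\Omega\cap B_r(z))\setminus\{z\}$ we have $-\Delta_\infty\varphi=\lambda^3>1$, so by \eqref{sub} this set does not contain $x_0$. Hence $x_0=z$, or $x_0\in\partial\Omega$, or $|x_0-z|=r$. In each case $u(x_0)\le\varphi(x_0)$: trivially in the first, because $\varphi\ge0$ in the second, and by hypothesis in the third. Thus $u\le\varphi$ on $K$, and we let $\lambda\to1$.
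\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bar}]
\textsl{Step 1. The inequality $u\le\phi$.}
Let $r$ be the smallest number in $[\rho,+\infty)$ with $\max u\le c_0r^{4/3}$. For $x\in\overline\Omega$, Lemma \ref{l:bar} with $z$ a projection of $x$ gives $u(x)\le g_r(d(x))$. If $r>\rho$, this yields $\max u\le g_r(\rho)<c_0r^{4/3}$, against the minimality of $r$. So $r=\rho$ and $u\le\phi$.

\medskip
\textsl{Step 2. Equality on a maximal ray $[y,p]$.}
For $\varepsilon>0$ set
\[
w(x):=\int_{|x-p|}^{\rho}\frac{3^{1/3}\,t}{(t+\varepsilon)^{2/3}}\,dt .
\]
The gradient $\nabla w(x)=-3^{1/3}(|x-p|+\varepsilon)^{-2/3}(x-p)$ is of class $C^1$ on $\R^n$ and vanishes at $p$. So $w\in C^2(\R^n)$ and, by \eqref{radial} with $t=|x-p|$,
\[
-\Delta_\infty w=\frac{d}{dt}\,\frac{t^3}{(t+\varepsilon)^2}=\frac{t^3+3\varepsilon t^2}{(t+\varepsilon)^3}<1
\]
at every point, including $p$. By \eqref{super}, $u-w$ has no local minimum in $B_\rho(p)\subset\Omega$. Since $u\ge0=w$ on $\partial B_\rho(p)$, we get $u\ge w$ in $\overline B_\rho(p)$. Letting $\varepsilon\to0$, by monotone convergence,
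\[
u(x)\ge\int_{|x-p|}^\rho(3t)^{1/3}\,dt=g(\rho-|x-p|)\qquad\forall\,x\in\overline B_\rho(p).
\]
On $[y,p]$ the right-hand side equals $\phi$. Together with Step 1, this proves (i).

\medskip
\textsl{Step 3. Proof of} (ii).
Put $r:=\rho-d(z)>0$, and suppose that $\overline B_r(z)$ does not meet $\high$. Then
\[
u\le\phi<c_0\rho^{4/3}=u(z)+c_0r^{4/3}\qquad\text{on }\overline\Omega\cap\overline B_r(z).
\]
By compactness there is $s\in(0,r)$ such that $u\le u(z)+c_0s^{4/3}$ on this set. Lemma \ref{l:bar}, applied with radius $s$, gives
\[
\partial_eu(z)\le g_s'(0)=(3s)^{1/3}<(3r)^{1/3}=g'(d(z)),
\]
a contradiction. Hence $d_\high(z)\le r$.
\end{proof}

\section{Necessity of the condition $\Cut(\Omega)=\high(\Omega)$}\label{secb}

\begin{theorem}[Crasta--Fragal\`a \cite{CFc}]\label{t:b}
If a web function $u$ is a viscosity solution to \eqref{dirich}, then $u=\phi_\Omega$ and $\Cut(\Omega)=\high(\Omega)$.
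\end{theorem}

\begin{remark}\label{r:geo}
As in \cite{CFc}, one can go on to read off the shape of a connected $\Omega$ with $\Cut=\high$ from \cite[Theorems 6 and 12]{CFb}. If $n=2$, it is a disk or a tubular neighborhood of a one-dimensional $C^{1,1}$ manifold. If $\partial\Omega$ is of class $C^2$, and $\Omega$ is either convex, or planar and simply connected, then it is a ball. These facts are not used in our proofs.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:b}]
By Theorem \ref{t:bar}\,(i), the web functions $u$ and $\phi$ agree on a maximal ray. On such a ray $d$ takes every value in $[0,\rho]$, so $u=\phi$ in $\overline\Omega$.

Let $x\in\Omega$, let $y$ be a projection of $x$, and put $e:=(x-y)/|x-y|$. For $z$ in the open segment $]y,x[$ we have $d(z)<\rho$, and $u(z+te)=g(d(z)+t)$ for small $t\ge0$. So Theorem \ref{t:bar}\,(ii) gives $d(z)+d_\high(z)\le\rho$. Letting $z\to x$ we obtain condition (b) of Lemma \ref{l:rays}, and therefore $\Cut=\high$.
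\end{proof}

\section{Appendix}\label{secapp}

Applying Theorem \ref{t:bar}\,(ii) at boundary points, we can replace the assumption that $u$ is a web function by the Neumann condition.

\begin{theorem}\label{t:serrin}
Let $\partial\Omega$ be of class $C^1$, and let $u$ be a viscosity solution to \eqref{overdet}. Then $c=(3\rho)^{1/3}$, $\Cut(\Omega)=\high(\Omega)$ and $u=\phi_\Omega$.
\end{theorem}

\begin{proof}
By \eqref{normal}, a maximal ray leaves $\partial\Omega$ in the normal direction, and $u=\phi$ on it by Theorem \ref{t:bar}\,(i). Hence $c=g'(0)=(3\rho)^{1/3}$.

Let $x\in\Omega$ and let $y$ be a projection of $x$. Theorem \ref{t:bar}\,(ii), with $z=y$ and $e=\nu(y)$, provides $p\in\high$ with $|p-y|\le\rho$. Then $[y,p]$ is a maximal ray. By \eqref{normal}, $p=y+\rho\,\nu(y)$ and $x=y+d(x)\,\nu(y)$, so $x\in[y,p]$. Thus the maximal rays cover $\Omega$. Lemma \ref{l:rays} gives $\Cut=\high$, and Theorem \ref{t:bar}\,(i) gives $u=\phi$.
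\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
G.~Buttazzo and B.~Kawohl, \emph{Overdetermined boundary value problems for the $\infty$-Laplacian}, Int. Math. Res. Not. IMRN (2011), 237--247; arXiv:0911.2576.

\bibitem{CEG}
M.~G. Crandall, L.~C. Evans and R.~F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 123--139.

\bibitem{CFc}
G.~Crasta and I.~Fragal\`a, \emph{A symmetry problem for the infinity Laplacian}, Int. Math. Res. Not. IMRN (2015), 8411--8436; arXiv:1306.2800.

\bibitem{CFd}
G.~Crasta and I.~Fragal\`a, \emph{On the Dirichlet and Serrin problems for the inhomogeneous infinity Laplacian in convex domains: regularity and geometric results}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 1577--1607; arXiv:1410.6115.

\bibitem{CFf}
G.~Crasta and I.~Fragal\`a, \emph{Characterization of stadium-like domains via boundary value problems for the infinity Laplacian}, Nonlinear Anal. \textbf{133} (2016), 228--249; arXiv:1509.01681.

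\bibitem{CFb}
G.~Crasta and I.~Fragal\`a, \emph{On the characterization of some classes of proximally smooth sets}, ESAIM Control Optim. Calc. Var. \textbf{22} (2016), 710--727.

\bibitem{Ek}
I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{FGK}
I.~Fragal\`a, F.~Gazzola and B.~Kawohl, \emph{Overdetermined problems for the $\infty$-Laplacian and web functions}, preprint QDD 98, Dipartimento di Matematica, Politecnico di Milano, 2011.

\bibitem{Li}
E.~Lindgren, \emph{On the regularity of solutions of the inhomogeneous infinity Laplace equation}, Proc. Amer. Math. Soc. \textbf{142} (2014), 277--288.

\bibitem{LW}
G.~Lu and P.~Wang, \emph{Inhomogeneous infinity Laplace equation}, Adv. Math. \textbf{217} (2008), 1838--1868.

\bibitem{Se}
J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

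\bibitem{Yu}
Y.~Yu, \emph{Some properties of the ground states of the infinity Laplacian}, Indiana Univ. Math. J. \textbf{56} (2007), 947--964.

\end{thebibliography}

\end{document}
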